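\documentclass{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opname}[1]{\operatorname{\textup{\textsf{#1}}}}
\newcommand{\core}{\opname{core}}
\newcommand{\wt}{\opname{wt}}
\newcommand{\dist}{\opname{dist}}
\newcommand{\ret}{\opname{ret}}
\newcommand{\area}{\opname{area}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\PP}{\mathbb{P}}
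\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{frontmatter}
\title{A bijection between $m$-Tamari intervals and nonnegative embedded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\geq1$ we construct a bijection between intervals of the $m$-Tamari lattice and $(m+1)^2$-ary trees whose natural labels are nonnegative. It sends the distance of an interval, that is, the length of its longest chain, to the sum of the labels of the tree, and it extends to intervals with a coloured or labelled upper path. This yields bijective proofs of the formulas $\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}$ and $(m+1)^n(mn+1)^{n-2}$ for the numbers of unlabelled and labelled $m$-Tamari intervals.

We deduce that the distance of a uniform $m$-Tamari interval of size $n$, divided by $n^{5/4}$, converges in law and with all moments to an explicit multiple of the mean distance to the root in the Brownian sphere. The same holds for the area of extended and of ordinary fighting fish.
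\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}

The $m$-Tamari lattices were defined by Bergeron and Pr\'eville-Ratelle~\cite{BPR} in their study of trivariate diagonal harmonics. Extending Chapoton's result for $m=1$~\cite{Chapoton}, Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP} proved that the lattice of order $n$ has
\begin{equation}\label{eq:unlab}
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
\end{equation}
intervals. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle~\cite{BCP} then showed that there are
\begin{equation}\label{eq:lab}
(m+1)^n(mn+1)^{n-2}
\end{equation}
labelled intervals, and computed the character of the symmetric group acting on them. Both papers solve functional equations with catalytic variables, and finding a bijective proof was left as an open problem in~\cite{BFP}. For $m=1$, Formula~\eqref{eq:unlab} is explained by bijections with triangulations and blossoming trees~\cite{BB,PS,FFN}, and Duchi and Schaeffer~\cite{DS} gave a general bijection for catalytic equations of order one. The equation for $m$-Tamari intervals has order $m$, and the general problem is still reported as open in~\cite{BF}. Recently Burcroff, Lee and Mou~\cite{BLM} encoded $m$-Tamari intervals by $m$-leafy trees, which they count by solving another catalytic equation.

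The \emph{distance} of an interval is the length of its longest chain. It is conjectured to describe one of the gradings of trivariate harmonics~\cite{BPR}. For $m=1$, Duchi and Henriet~\cite{DH} found a bijection between Tamari intervals and extended fighting fish under which the distance plus the size becomes the area, and they proved that the average distance is asymptotic to a constant times $n^{5/4}$. This order of growth had been found for the area of ordinary fighting fish in~\cite{ff}, and it is generic for averages of this kind in catalytic equations of order one~\cite{S23}. Chapuy~\cite{Chapuy} obtained the limit law of a different parameter, the height of a random point of the interval. We know of no earlier limit law for the distance or the area.

In this paper we give a bijection between $m$-Tamari intervals and a family of embedded trees, for all $m$ (Theorem~\ref{thm:bij}). In its simplest form, each node of the tree has $(m+1)^2$ child slots indexed by the pairs $(a,b)$ with $0\leq a,b\leq m$. The root has label $0$, the slot $(a,b)$ adds $a-b$ to the label, and all labels must be nonnegative. The distance of the interval is the sum of the labels. The nonnegativity constraint can be removed by a conjugation argument, and we obtain bijective proofs of~\eqref{eq:unlab} and~\eqref{eq:lab}, as well as of a common generalization (Theorem~\ref{thm:count}).

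The bijection also turns the result of~\cite{DH} on the average distance into a limit law, valid for every $m$ and with convergence of all moments (Theorem~\ref{thm:limit}). To cover ordinary fighting fish as well, we identify a statistic of left ternary trees that is distributed like the area (Theorem~\ref{thm:fish}), which answers for these trees a question raised in the final comments of~\cite{DH}.

\section{Embedded forests}\label{sec2}

\subsection{Trees, forests and cores}\label{subsec2.1}

We fix integers $m,r\geq1$ and set $M=rm$. The parameter $r$ is a number of colours, and the trees described in the introduction correspond to $r=1$. For integers $a,b$ we write $[a,b]=\{a,a+1,\dots,b\}$.

\begin{definition}
A \emph{tree on slot $j\in\mathbb Z$} is either empty, or consists of a root node with \emph{label} $j$ and of $m+1$ \emph{blocks} $B_0,\dots,B_m$, where $B_b$ is a forest on $[j-rb,\,j-rb+M]$. A \emph{forest on} an interval of integers is a family $f=(f_j)$ indexed by this interval, in which $f_j$ is a tree on slot $j$. All trees are finite.
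\end{definition}

We write $\ell(v)$ for the label of a node $v$, and $f_{\leq j}$ for the restriction of $f$ to the slots up to $j$. The \emph{colour} of $v$ is the residue of $\ell(v)$ in $[0,r-1]$ modulo $r$. The \emph{content} of a forest is the vector $\alpha=(\alpha_0,\dots,\alpha_{r-1})$ that counts its nodes of each colour, and its \emph{weight} is
\[
\wt(f)=\sum_{v}\lfloor \ell(v)/r\rfloor\,.
\]
The \emph{core size} counts the nodes that can be reached through blocks $B_0$ only. That is, $\core$ is $0$ for the empty tree, is $1+\core(B_0)$ for a nonempty tree, and is additive on forests.

A forest is \emph{nonnegative} if all its nodes have nonnegative labels. Let $\cT[a,b]$ be the set of nonnegative forests on $[a,b]$, and let $\cT_j=\cT[j,j]$. The set $\cT[a,b]$ is a singleton if $b<0$ or $b<a$. For $a\leq0$ we identify $\cT[a,b]$ with $\cT[0,b]$, since negative slots are empty.

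\subsection{Recursive decomposition}\label{subsec2.2}

The aim of this subsection is to split a forest in two at a prescribed position of its core.

For $j\geq0$, let $\cR_j$ be the set of objects made of a node with label $j$ and of nonnegative blocks $B_1,\dots,B_m$, the block $B_0$ being omitted. For $j<0$ we set $\cR_j=\varnothing$. The set $\cT_j^+$ of nonempty trees of $\cT_j$ satisfies
\begin{equation}\label{eq:root}
\cT_j^+\cong\cR_j\times\cT_j\times\cT[j+1,j+M]\,.
\end{equation}
Call a pair $(\nu,\varphi)\in\cR_j\times\cT[j+1,j+M]$ a \emph{brick}. By iterating~\eqref{eq:root}, we view a tree of $\cT_j$ as a finite word of bricks. Each brick $(\nu,\varphi)$ contributes $1+\core(\varphi)$ to the core size.

For integers $k$ and $i$, define
\begin{align*}
\cA_k(i)&=\{f\in\cT[0,k]:\ \core(f_{\leq k-M})\leq i\leq\core(f)\}\,,\\
\cU_k(i)&=\{f\in\cT[0,k]:\ \core(f_{\leq k-1})< i\leq\core(f)\}\,.
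\end{align*}
The bijections in the next two lemmas only rearrange nodes, and do not change their labels.

\begin{lem}\label{lem:cut}
For all $k$ and $i$ there is a bijection $\cU_k(i)\cong\cR_k\times\cT_k\times\cA_{k+M}(i-1)$.
\end{lem}

\begin{proof}
Both sides are empty if $k<0$. Otherwise let $f\in\cU_k(i)$. Starting from $\core(f_{\leq k-1})$, add the contributions of the bricks of $f_k$ one by one, and let $(\nu,\varphi)$ be the first brick at which the total is at least $i$. Write $f_k=f'_k\cdot(\nu,\varphi)\cdot e$ as a word, and set $f'=(f_{\leq k-1},f'_k,\varphi)\in\cT[0,k+M]$. The chosen brick is characterized by the inequalities
\[
\core(f'_{\leq k})<i\leq\core(f')+1\,,
\]
which say that $f'\in\cA_{k+M}(i-1)$. Hence $f\mapsto(\nu,e,f')$ is a bijection.
\end{proof}

\begin{lem}\label{lem:exchange}
For $k,i\geq0$ there is a bijection
\[
\cT_{k-M}\times\cA_k(i)\ \cong\ \big(\cA_{k-1}(i)\times\cT_k\big)\ \sqcup\ \big(\cR_k\times\cT_k\times\cA_{k+M}(i-1)\big)\,.
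\]
\end{lem}

\begin{proof}
Consider the two subsets of $\cT[0,k]$ given by
\[
\cX=\{\core(f_{\leq k-M})\leq i\leq\core(f_{\leq k-1})\}\,,\qquad
\cY=\{\core(f_{\leq k-M-1})\leq i<\core(f_{\leq k-M})\}\,.
\]
As $M\geq1$, we have $\cA_k(i)=\cX\sqcup\cU_k(i)$ and $\cA_{k-1}(i)\times\cT_k=\cX\sqcup\cY$. Moreover, Lemma~\ref{lem:cut} and~\eqref{eq:root} give
\begin{align*}
\cY&=\cU_{k-M}(i+1)\times\cT[k-M+1,k]\\
&\cong\cR_{k-M}\times\cT_{k-M}\times\cA_k(i)\times\cT[k-M+1,k]\ \cong\ \cT^+_{k-M}\times\cA_k(i)\,.
\end{align*}
According to whether its first component is empty or not, an element of $\cT_{k-M}\times\cA_k(i)$ is therefore an element of $\cX\sqcup\cU_k(i)$ or of $\cY$. We group $\cX$ with $\cY$ and apply Lemma~\ref{lem:cut} to $\cU_k(i)$.
\end{proof}

Let $\cH_k(i)$ be the set of forests of $\cT[r,k+r]$ with core size $i$.

\begin{prop}\label{prop:lambda}
For $k\geq-1$ and $i\geq0$ there is a bijection
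\[
\Lambda_{k,i}:\ \cT[-M,k-M]\times\cA_k(i)\longrightarrow\cT[0,k]\times\cH_k(i)
\]
that increases the labels of exactly $i$ nodes by $r$ and preserves all other labels.
\end{prop}

\begin{proof}
We use induction on $i$ and, for fixed $i$, on $k$. For $k=-1$, both sides are singletons if $i=0$ and are empty otherwise. Let $k\geq0$. Applying Lemma~\ref{lem:exchange} to the factor $\cT_{k-M}\times\cA_k(i)$ splits the left-hand side into two parts.
\begin{itemize}
\item The first part is $\cT[-M,k-1-M]\times\cA_{k-1}(i)\times\cT_k$. By $\Lambda_{k-1,i}$ it is in bijection with $\cT[0,k]\times\cH_{k-1}(i)$. We identify this set with the set of pairs $(g,h)\in\cT[0,k]\times\cH_k(i)$ in which $h_{k+r}$ is empty.

\item The second part is empty if $i=0$. For $i\geq1$ it consists of the tuples
\[
(x,\nu,e,f')\in\cT[-M,k-1-M]\times\cR_k\times\cT_k\times\cA_{k+M}(i-1)\,.
\]
Let $B_1,\dots,B_m$ be the blocks of $\nu$. Since $B_m$ is a forest on $[k-M,k]$, the pair $(x,B_m)$ belongs to $\cT[-M,k]$, and we can set
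\[
(g',h')=\Lambda_{k+M,i-1}\big((x,B_m),f'\big)\in\cT[0,k+M]\times\cH_{k+M}(i-1)\,.
\]
Give the label $k+r$ to the node of $\nu$, and form a tree $\tau$ on slot $k+r$ with this root and the blocks
\[
h'|_{[k+r,\,k+r+M]}\,,\quad g'|_{[k,\,k+M]}\,,\quad B_1\,,\ \dots\,,\ B_{m-1}\,.
\]
These blocks lie on the required slots. Finally put $g=(g'_{\leq k-1},e)$ and $h=(h'_{\leq k+r-1},\tau)$. Then $\core(h)=\core(h')+1=i$, and one more label has been increased by $r$. From any pair $(g,h)\in\cT[0,k]\times\cH_k(i)$ with $h_{k+r}$ nonempty we can read off $g'$, $h'$, $e$ and $B_1,\dots,B_{m-1}$, and then recover $x$, $B_m$ and $f'$ by induction. So the second part is in bijection with the set of these pairs, which is also empty when $i=0$.\qedhere
\end{itemize}
\end{proof}

When $k<M$, the factor $\cT[-M,k-M]$ is trivial and $\cA_k(i)=\{f\in\cT[0,k]:i\leq\core(f)\}$. We obtain the decomposition we were looking for.

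\begin{cor}\label{cor:split}
For $0\leq k<M$ there is a bijection $\Lambda:(f,i)\mapsto(g,h)$ from the set of pairs with $f\in\cT[0,k]$ and $0\leq i\leq\core(f)$ onto $\cT[0,k]\times\cT[r,k+r]$. It preserves the total content and satisfies
\[
\core(h)=i\,,\qquad \wt(g)+\wt(h)=\wt(f)+i\,.
\]
\end{cor}

\subsection{Conjugation}\label{subsec2.3}

Fix a content $\alpha$ with $n=\alpha_0+\dots+\alpha_{r-1}\geq1$, and let $L=M+r$. We compare the set $\cN_\alpha$ of nonnegative forests on $[0,r-1]$ with the set $\cW_\alpha$ of \emph{all} forests on $[0,L-1]$, both with content $\alpha$. The argument is a variant of Schaeffer's conjugation of trees~\cite{S97}.

A \emph{window at position $p$} is a forest $(f_p,\dots,f_{p+L})$ with content $\alpha$, not necessarily nonnegative. We define its image under a map $\Theta$ as follows.
\begin{itemize}
\item \emph{Slide}: if $f_p$ is empty, the image is the window $(f_{p+1},\dots,f_{p+L},\varnothing)$ at position $p+1$.
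\item \emph{Turn}: otherwise, let $v$ be the root of $f_p$ and $B_0,\dots,B_m$ its blocks, and let $B=(f_{p+r},\dots,f_{p+L})$. Give $v$ the label $p+r$, and let $\tau$ be the tree with root $v$ and blocks $B,B_0,\dots,B_{m-1}$. The image is the window $(B_m,f_{p+1},\dots,f_{p+r-1},\tau)$ at position $p-M$.
\end{itemize}
Slides produce exactly the windows whose last tree is empty, turns produce exactly the other ones, and both moves can be undone. Thus $\Theta$ is a bijection. It commutes with the shift $\sigma$ that adds $r$ to all slots and labels, so it permutes the finite set of classes of windows modulo $\sigma$.

A window at position $p$ is \emph{based} if $r$ divides $p$ and its last tree is empty. It is \emph{good} if, in addition, all its labels are at least $p+M$. Taking $p=0$ identifies the based classes with $\cW_\alpha$, and taking $p=-M$ identifies the good classes with $\cN_\alpha$.

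\begin{prop}\label{prop:conj}
Every cycle of $\Theta$ on classes of windows contains, for some $K\geq1$, exactly $K$ good classes and $K(mn+1)$ based classes. This yields a bijection $\cN_\alpha\times[1,mn+1]\cong\cW_\alpha$ that matches elements of the same cycle.
\end{prop}

\begin{proof}
Let $w_s=\Theta^s(w)$ for $s\in\mathbb Z$, and let $p_s$ be the position of $w_s$. If the cycle has length $P$, then $w_{s+P}=\sigma^K(w_s)$ for some integer $K$. The sum of the labels increases by $r$ at each turn and by $rKn$ over a period, so a period contains $Kn$ turns. A window cannot slide forever, hence $K\geq1$. The position increases by $rK$ over a period, so the number of slides is $rK+MKn=rK(mn+1)$. Modulo $r$, a turn preserves the position and a slide adds $1$ to it. Therefore exactly $K(mn+1)$ slides per period end at a multiple of $r$, and this is the number of based classes.

We claim that all labels of $w_s$ are at least $p_s+M$ if and only if $p_{s'}\geq p_s$ for all $s'\geq s$. Labels never decrease, and turning a node with label $\ell$ leads to position $\ell-M$. This proves the direct implication. Conversely, the minimal label tends to $+\infty$ along the trajectory, so every node is eventually turned. If a node of $w_s$ has a label $\ell<p_s+M$, its next turn leads to the position $\ell-M<p_s$.

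It follows that $w_s$ is a good window at position $p\in r\mathbb Z$ if and only if $s-1$ is the last time at which the position is smaller than $p$. Since $p_s\to\pm\infty$ as $s\to\pm\infty$ and the upward steps are equal to $1$, there is exactly one such $s$ for each $p$. This gives $K$ good classes per period.

For the last assertion, go around each cycle. Write $mn+1$ numbered opening parentheses at each good class, then one closing parenthesis at each based class, and match the parentheses cyclically.
\end{proof}

\section{$m$-Tamari intervals}\label{sec3}

\subsection{The $m$-Tamari lattice on Dyck paths}\label{subsec3.1}

We write Dyck paths as words in the letters $u$ and $d$. A \emph{return} is a down step ending on the $x$-axis, and an \emph{ascent} is a maximal run of up steps. The Tamari order on Dyck paths of a given length is generated by the relations $VdEW\prec VEdW$, where $E$ is a Dyck path with exactly one return. For an interval $I=[P,Q]$, that is, a pair with $P\preceq Q$, let $\ret(I)$ be the number of returns of $P$. Let $\dist(I)$ be the largest number of steps in a strictly increasing chain from $P$ to $Q$.

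An \emph{$m$-Dyck path} of size $n$ is a Dyck path with $mn$ up steps in which the length of each ascent is a multiple of $m$. The relations above never break an ascent, so these paths form an upper ideal of the Tamari lattice. This ideal is the \emph{$m$-Tamari lattice} of order $n$~\cite{BFP}. Its intervals, which we call \emph{$m$-intervals} of size $n$, are thus the Tamari intervals whose lower path is an $m$-Dyck path of size $n$, and their distance is the same in both lattices.

\begin{definition}
Cut the ascents of an $m$-Dyck path of size $n$ into $n$ factors $u^m$, called \emph{$m$-steps}. A \emph{coloured interval} is an $m$-interval $[P,Q]$ in which each $m$-step of $Q$ has a colour in $[0,r-1]$, the colours being weakly decreasing along each ascent. Its \emph{content} is the vector that counts the $m$-steps of each colour.
\end{definition}

For $r=1$ these are plain $m$-intervals. For $r=n$ and content $(1,\dots,1)$ they are the labelled intervals of~\cite{BCP}, up to reversing the order of the labels.

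\subsection{Recursive decomposition of coloured intervals}\label{subsec3.2}

We start from the standard decomposition of Tamari intervals~\cite{BFP}. The behaviour of the distance is due to Pons~\cite{Pons}, and both facts appear in the following form in~\cite[Section 3.2]{DH}.

\begin{prop}[\cite{BFP,Pons,DH}]\label{prop:known}
Let $J=[P_1,Q_1]$ and $I=[P_2,Q_2]$ be possibly empty Tamari intervals, and let $0\leq i\leq\ret(J)$. Write $P_1=P'P''$, where $P'$ and $P''$ are Dyck paths and $P''$ has $i$ returns. Then
\[
\oplus(J,i,I)=[\,uP'dP''P_2\,,\ uQ_1dQ_2\,]
\]
is a Tamari interval with $\ret(I)+i+1$ returns and distance $\dist(J)+\dist(I)+i$. Each nonempty Tamari interval is obtained exactly once in this way.
\end{prop}

Iterating $m$ times gives the decomposition of $m$-intervals used in~\cite{BFP,BCP}, which we now state with the statistics that we need. For $-1\leq k\leq r-1$, let $\cI_k$ be the set of coloured intervals that are empty or whose first $m$-step has colour at most $k$. Thus $\cI_{-1}$ contains only the empty interval, and $\cI_{r-1}$ contains all coloured intervals.

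\begin{prop}\label{prop:dec}
For $0\leq k\leq r-1$, the intervals $I\in\cI_k\setminus\cI_{k-1}$ are in bijection with the sequences $(J;i_1,I_1;\dots;i_m,I_m)$ such that $J\in\cI_k$, $I_s\in\cI_{r-1}$ and $0\leq i_s\leq\gamma_{s-1}$ for $1\leq s\leq m$, where
\[
\gamma_0=\ret(J)\,,\qquad \gamma_s=i_s+\ret(I_s)\,.
\]
The colours of $I$ are those of $J,I_1,\dots,I_m$ together with one colour $k$, and
\[
\ret(I)=\gamma_m+1\,,\qquad \dist(I)=\dist(J)+\sum_{s=1}^m\big(i_s+\dist(I_s)\big)\,.
\]
\end{prop}

\begin{proof}
We first ignore colours. Let $\cJ_0$ be the set of $m$-intervals. For $1\leq s\leq m$, let $\cJ_s$ be the set of nonempty Tamari intervals in whose lower path the first ascent has length $s$ modulo $m$ and all other ascents have length $0$ modulo $m$. Then $\cJ_m$ is the set of nonempty $m$-intervals.

The ascents of $uP'dP''P_2$ are those of $P_1$ and $P_2$, with one change: the first ascent is lengthened by one if $P'$ is nonempty, and a new first ascent of length one is created otherwise. Hence $\oplus(J,i,I)\in\cJ_s$ if and only if $J\in\cJ_{s-1}$, $I\in\cJ_0$ and, when $s\geq2$, the path $P'$ is nonempty. The last condition means $i\leq\ret(J)-1$.

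A nonempty $m$-interval is therefore uniquely of the form $J_m$, where $J_0=J\in\cJ_0$ and $J_s=\oplus(J_{s-1},i_s,I_s)$ with $I_s\in\cJ_0$. As $\ret(J_s)=\gamma_s+1$ for $s\geq1$, the constraints are $0\leq i_s\leq\gamma_{s-1}$. The two formulas follow from Proposition~\ref{prop:known}.

The upper path of $J_m$ is $u^mQ_J\,dQ_{I_1}\cdots dQ_{I_m}$. To colour it with first colour $k$, we colour $J,I_1,\dots,I_m$ independently, with the only condition that $J\in\cI_k$.
\end{proof}

\section{The bijection and applications}\label{sec4}

\subsection{Bijection between coloured intervals and nonnegative forests}\label{subsec4.1}

We define maps $\Phi_k:\cI_k\to\cT[0,k]$ by induction on the size and then on $k$, and we write $\Phi=\Phi_{r-1}$. The empty interval is sent to the forest without nodes. If $I\in\cI_{k-1}$, we set $\Phi_k(I)=(\Phi_{k-1}(I),\varnothing)$. Otherwise, decompose $I$ as $(J;i_1,I_1;\dots;i_m,I_m)$, put $f^{(0)}=\Phi_k(J)$, and for $s=1,\dots,m$ put
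\begin{equation}\label{eq:step}
(g^{(s)},h^{(s)})=\Lambda(f^{(s-1)},i_s)\,,\qquad f^{(s)}=\big(\Phi(I_s),h^{(s)}\big)\in\cT[0,k+sr]\,.
\end{equation}
Then $\Phi_k(I)$ is the forest that agrees with $f^{(m)}$ on the slots $0,\dots,k-1$, and that carries on slot $k$ a new root with blocks
\begin{equation}\label{eq:blocks}
B_0=f^{(m)}|_{[k,\,k+M]}\,,\qquad B_b=g^{(m+1-b)}\quad(1\leq b\leq m)\,.
\end{equation}

\begin{thm}\label{thm:bij}
The map $\Phi$ is a content-preserving bijection from coloured $m$-Tamari intervals to nonnegative forests on $[0,r-1]$, and
\[
\dist(I)=\wt(\Phi(I))\,,\qquad \ret(I)=\core(\Phi(I))\,.
\]
In particular, $m$-Tamari intervals of size $n$ are in bijection with nonnegative $(m+1)^2$-ary trees with $n$ nodes, and the distance corresponds to the sum of the labels.
\end{thm}

\begin{proof}
We prove the statement for all the maps $\Phi_k$, by the same induction. It suffices to show that $\cI_k\setminus\cI_{k-1}$ is sent bijectively, with the right statistics, onto the forests of $\cT[0,k]$ whose last tree is nonempty.

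By induction $\core(f^{(0)})=\gamma_0$. Suppose that $\core(f^{(s-1)})=\gamma_{s-1}$. Since $k+(s-1)r<M$ and $0\leq i_s\leq\gamma_{s-1}$, Corollary~\ref{cor:split} applies in~\eqref{eq:step}, and $\core(f^{(s)})=\ret(I_s)+i_s=\gamma_s$. By the same corollary and the induction hypothesis for $I_s$, the map $(f^{(s-1)},i_s,I_s)\mapsto(g^{(s)},f^{(s)})$ is a bijection onto $\cT[0,k+(s-1)r]\times\cT[0,k+sr]$, in each total size smaller than that of $I$. The sequences of Proposition~\ref{prop:dec} thus correspond bijectively to arbitrary tuples
\[
(g^{(1)},\dots,g^{(m)},f^{(m)})\in\cT[0,k]\times\cT[0,k+r]\times\dots\times\cT[0,k+M]\,.
\]
For $b\geq1$ we have $k-rb<0$, so the block $B_b$ of a node with label $k$ ranges over $\cT[0,k+(m-b)r]$. Hence~\eqref{eq:blocks} identifies these tuples with the forests of $\cT[0,k]$ whose last tree is nonempty.

The new root has colour $k$ and weight $0$. Step $s$ adds the content of $I_s$ to the total content, and adds $i_s+\dist(I_s)$ to the total weight. Finally $\core(\Phi_k(I))=1+\gamma_m$. These are the relations of Proposition~\ref{prop:dec}.
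\end{proof}

For $r=1$, the generating function of $m$-intervals by size and distance is therefore the series $T_0$ determined by
\[
T_j=1+tq^j\prod_{a,b=0}^mT_{j+a-b}\quad(j\geq0)\,,\qquad T_j=1\quad(j<0)\,.
\]
For $m=1$ we find $T_0=1+t+(2+q)t^2+(5+5q+2q^2+q^3)t^3+\cdots$, and the coefficient of $t^3$ describes the $13$ intervals of the pentagon.

The bijection of~\cite[Section 4.1]{DH} maps a Tamari interval $I$ of size $n$ to an extended fighting fish of size $n$, jaw length $\ret(I)$ and area $\dist(I)+n$. Composing it with $\Phi^{-1}$ gives a tree model for fish.

\begin{cor}\label{cor:eff}
Extended fighting fish of size $n$ are in bijection with nonnegative quaternary trees with $n$ nodes and label increments $0,1,-1,0$. The area becomes $\sum_v(\ell(v)+1)$ and the jaw length becomes the core size.
\end{cor}

\subsection{Counting formulas}\label{subsec4.2}

\begin{thm}\label{thm:count}
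The number of coloured $m$-Tamari intervals of size $n\geq1$ and content $\alpha$ is
\begin{equation}\label{eq:count}
(mn+1)^{r-2}\prod_{c=0}^{r-1}\frac{1}{mn+1+\alpha_c}\binom{(m+1)(mn+1+\alpha_c)}{\alpha_c}\,.
\end{equation}
This is~\eqref{eq:unlab} for $r=1$, and~\eqref{eq:lab} for $r=n$ and $\alpha=(1,\dots,1)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:bij} and Proposition~\ref{prop:conj}, the number we want is $|\cW_\alpha|/(mn+1)$. It remains to count unconstrained forests, for which labels are determined by the shape.

Call \emph{bundle} an ordered family of slots containing $m+1$ slots of each colour. The root slots of a forest of $\cW_\alpha$ form a bundle. A node of colour $c$ has $(m+1)^2$ child slots of colour $c$ and $m(m+1)$ of every other colour. We divide them, in a fixed way, into $m$ bundles and $m+1$ \emph{private} slots of colour $c$. Starting from a bundle and following only private slots, we see a \emph{cluster}, which consists of $m+1$ possibly empty $(m+1)$-ary trees of each colour. A cluster with $k$ nodes carries $mk$ further bundles.

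A forest of $\cW_\alpha$ is thus a plane tree on $mn+1$ vertices decorated by clusters, where a vertex whose cluster has $k$ nodes has $mk$ children. By the cycle lemma, $(mn+1)|\cW_\alpha|$ is the number of sequences of $mn+1$ clusters with total content $\alpha$. Such a sequence amounts to choosing, for each colour $c$, a list of $a=(m+1)(mn+1)$ trees of arity $m+1$ with $\alpha_c$ nodes in total. By the cycle lemma again, there are
\[
\frac{a}{a+(m+1)\alpha_c}\binom{a+(m+1)\alpha_c}{\alpha_c}
=\frac{mn+1}{mn+1+\alpha_c}\binom{(m+1)(mn+1+\alpha_c)}{\alpha_c}
\]
such lists, and~\eqref{eq:count} follows. For $r=1$ it reduces to~\eqref{eq:unlab} because $\binom{N}{n}=\frac Nn\binom{N-1}{n-1}$ with $N=(m+1)^2n+m+1$. For $\alpha_c=1$, the corresponding factor of~\eqref{eq:count} is $m+1$.
\end{proof}

Formula~\eqref{eq:count} is equivalent to the main theorem of~\cite{BCP}, and what is new here is its bijective proof. Indeed, coloured intervals of content $\alpha$ are the orbits of the Young subgroup $\mathfrak S_\alpha$ on labelled intervals. So~\eqref{eq:count} is the coefficient of $x^\alpha$ in the Frobenius characteristic of this action. By the proof above, the characteristic equals
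\[
(mn+1)^{-2}\,[t^n]\prod_cB(tx_c)^{(m+1)(mn+1)}\,,\qquad\text{where } B(x)=1+xB(x)^{m+1}\,.
\]
Since $(m+1)\log B(x)=\sum_{k\geq1}\binom{(m+1)k}{k}\frac{x^k}{k}$, the character takes the value $(mn+1)^{l-2}\prod_i\binom{(m+1)\lambda_i}{\lambda_i}$ on the cycle type $(\lambda_1,\dots,\lambda_l)$, as found in~\cite{BCP}.

\subsection{The area of ordinary fighting fish}\label{subsec4.3}

Ordinary fighting fish correspond to synchronized Tamari intervals~\cite{DH}, and need a different tree model. Label a ternary tree by giving the label $0$ to the root and using the increments $-1,0,1$. A \emph{left ternary tree}~\cite{DDP,JS} is one whose labels are all nonnegative. These trees are equinumerous with fighting fish, and a bijection is given in~\cite{EFP}. The next theorem adds the area to this equality. Its proof is algebraic.

\begin{thm}\label{thm:fish}
The statistic $\area-n$ on fighting fish of size $n$ has the same distribution as the statistic $\sum_v\lfloor\ell(v)/2\rfloor$ on left ternary trees with $n$ nodes.
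\end{thm}

\begin{proof}
Let $C(x)$ count fighting fish, including the empty one, with $t$ marking the size, $x$ the jaw length and $q$ the area minus the size. By~\cite[Equation (1) with $y=0$]{DH}, it is the unique series of $\mathbb Z[q,x][[t]]$ such that
\begin{equation}\label{eq:fish}
C(x)=1+tx\,C(x)\left(1+\frac{C(qx)-C(1)}{qx-1}\right).
\end{equation}
The trees are counted by $T_0$, where now $T_{-1}=1$ and $T_j=1+tq^{\lfloor j/2\rfloor}T_{j-1}T_jT_{j+1}$ for $j\geq0$. For $j\geq0$ put
\[
z_j=tq^j\,,\qquad a_j=z_jT_{2j-1}\,,\qquad U_j=z_jT_{2j}T_{2j+1}\,,\qquad y_j=T_{2j}-1\,,
\]
so that $y_j=a_jT_{2j}T_{2j+1}=T_{2j-1}U_j$ and $T_{2j+1}=1+U_jT_{2j+2}$. The system
\begin{equation}\label{eq:cf}
C_j(x)=1+xa_jC_j(x)\big(1+U_jC_{j+1}(x)\big)\qquad(j\geq0)
\end{equation}
has a unique solution in power series in $t$, and uniqueness at $x=1$ gives $C_j(1)=T_{2j}$. We shall prove that $C_0$ satisfies~\eqref{eq:fish}, which implies $C(1)=T_0$.

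Write $v=qx$, $\Psi_{-1}=1$, $\Psi_j=C_0(v)\cdots C_j(v)$ and $\delta_j=\Psi_j-T_{2j}\Psi_{j-1}$. By~\eqref{eq:cf} we have $\Psi_j-\Psi_{j-1}=va_j(\Psi_j+U_j\Psi_{j+1})$. Multiplying by $T_{2j}$ and substituting $\Psi_{j+1}=T_{2j+2}\Psi_j+\delta_{j+1}$, we get
\[
\delta_j=y_j\big((v-1)\Psi_j+vz_jT_{2j}\delta_{j+1}\big)\,.
\]
Hence $\delta_j=(v-1)y_j\eta_j$, where the series $\eta_j$, with constant term $1$, are defined by
\begin{equation}\label{eq:eta}
\eta_j=\Psi_j+vz_jT_{2j}y_{j+1}\eta_{j+1}\qquad(j\geq0)\,.
\end{equation}
Set $\eta_{-1}=1$. For $j\geq1$, subtract from~\eqref{eq:eta} the same equation at rank $j-1$ multiplied by $T_{2j}$. Using $1-z_{j-1}T_{2j-2}T_{2j}=1/T_{2j-1}$, we find
\[
T_{2j}(\eta_j-\eta_{j-1})=\frac{vy_j}{T_{2j-1}}\,\eta_j+vz_jT_{2j}y_{j+1}\eta_{j+1}\,.
\]
This also holds for $j=0$, because $\eta_{-1}=\Psi_{-1}$ and $T_{-1}=1$. After division by $T_{2j}$ it reads
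\[
\eta_j-\eta_{j-1}=xa_{j+1}(\eta_j+U_{j+1}\eta_{j+1})\qquad(j\geq0)\,.
\]
The ratios $\eta_j/\eta_{j-1}$ therefore solve the same system as the series $C_{j+1}(x)$, and $\eta_0=C_1(x)$. Since $y_0=U_0$, the identity $\delta_0=(v-1)y_0\eta_0$ becomes
\[
\frac{C_0(qx)-C_0(1)}{qx-1}=U_0C_1(x)\,.
\]
Together with~\eqref{eq:cf} for $j=0$, where $a_0=t$, this is~\eqref{eq:fish}.
\end{proof}

\subsection{The limit law of the distance and of the area}\label{subsec4.4}

Let $\mathbf e$ be a normalized Brownian excursion. Given $\mathbf e$, let $(Z_s)_{0\leq s\leq1}$ be the continuous centred Gaussian process with covariance $\min_{[s,s']}\mathbf e$ for $s\leq s'$, that is, the head of the Brownian snake. We set
\[
\bD=\int_0^1\big(Z_s-\min Z\big)\,ds\,.
\]
This is the mean distance to the root in the Brownian sphere~\cite{CS,LG}. It is not a constant: it is almost surely positive, and it takes arbitrarily small values with positive probability, since a centred Gaussian process charges every ball around $0$.

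\begin{thm}\label{thm:limit}
Fix $m\geq1$ and let $I_n$ be a uniform $m$-Tamari interval of size $n$. Let $E_n$ be a uniform extended fighting fish and $F_n$ a uniform fighting fish, both of size $n$. Then
\[
\frac{\dist(I_n)}{n^{5/4}}\longrightarrow\left(\frac{m(m+1)^2(m+2)}{9}\right)^{1/4}\bD\,,
\]
\[
\frac{\area(E_n)}{n^{5/4}}\longrightarrow\Big(\frac43\Big)^{1/4}\bD\,,\qquad
\frac{\area(F_n)}{n^{5/4}}\longrightarrow6^{-1/4}\,\bD\,,
\]
in distribution and with convergence of all moments.
\end{thm}

For a labelled forest $f$ we write $Y(f)=\sum_v(\ell(v)-\min\ell)$. We first study $Y$ in the absence of any constraint, and then transfer the result by conjugation.

\subsubsection{Unconstrained forests}\label{subsubsec4.4.1}

We rely on two published results.
\begin{itemize}
\item Marckert~\cite[Theorem 1]{Marckert}. Take a Galton--Watson tree conditioned on its size $n$, with a critical offspring law $\mu$ of bounded support and variance $\varsigma^2>0$. Given the tree, let each node with $k$ children draw independently a bounded vector $(X_{k,1},\dots,X_{k,k})$ of label increments, whose law depends only on $k$. Assume that $\sum_{k,j}\mu_k\EE X_{k,j}=0$ and $\beta^2=\sum_{k,j}\mu_k\EE X_{k,j}^2>0$. Then the labels, listed in depth-first order, divided by $n^{1/4}$ and interpolated on $[0,1]$, converge in law to $\beta\sqrt{2/\varsigma}\,Z$ for the uniform topology.
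\item Luczak and Winkler~\cite{LW}. Uniform $N$-ary trees with $n$ and $n+1$ nodes can be coupled so that, as subtrees of the complete $N$-ary tree, the first is contained in the second.
\end{itemize}

\begin{lem}\label{lem:snake}
Let $N\geq3$ and let $\xi_1,\dots,\xi_N$ be integers, not all zero, forming a multiset invariant under negation. Put $\beta^2=\frac1N\sum_i\xi_i^2$, and label $N$-ary trees with the increments $\xi_i$. Let $f_n$ be uniform among the forests with $n$ nodes made of a fixed number of such trees, possibly empty, with prescribed root labels. Then
\[
\frac{Y(f_n)}{n^{5/4}}\longrightarrow\left(\frac{4\beta^4N}{N-1}\right)^{1/4}\bD
\]
in distribution and with convergence of all moments.
\end{lem}

\begin{proof}
A uniform $N$-ary tree is a conditioned Galton--Watson tree with binomial offspring law of parameters $N$ and $1/N$, in which each node chooses its set of occupied slots uniformly. Marckert's theorem applies with $\varsigma^2=1-1/N$, and gives the convergence in distribution for a single tree.

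In a forest, the trees are independent and uniform given their sizes. The number of $N$-ary trees with $j$ nodes is asymptotic to $c\rho^{-j}j^{-3/2}$ for some constants $c,\rho>0$. Consequently, the probability that a given tree of $f_n$ is not the largest one and has $j\geq1$ nodes is $O(j^{-3/2})$, uniformly in $n$. The number of nodes outside the largest tree is thus tight. Removing these nodes changes $Y$ by $O(n)$ in probability, and the convergence in distribution extends to forests.

We have $Y\leq2n\max|\ell|$. By symmetry, and after conditioning on the sizes, the convergence of moments will follow from the bound
\begin{equation}\label{eq:tail}
\PP_n(\max\ell\geq h)\leq C'\,\frac{n^{1/2}}{h^2}\,\exp\big(-c'hn^{-1/4}\big)\qquad(h\geq1,\ n\geq4)\,,
\end{equation}
where $\PP_n$ is the uniform law on trees with $n$ nodes and root label $0$, and $C',c'>0$ are constants.

Let $0<\eta\leq1/2$. Grow a random tree $\mathbf T$ by filling each available slot, starting with a root slot of label $0$, independently with probability $\pi=(1-\eta)/N$. The probability $p_h$ that $\mathbf T$ has a label at least $h$ satisfies $p_h\leq1/N$ for all $h$, and
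\begin{equation}\label{eq:ph}
p_h=\pi\Big(1-\prod_i(1-p_{h-\xi_i})\Big)\qquad(h\geq1)\,.
\end{equation}
Let $D=\max_i\xi_i$ and $b=2D$. For $A\geq b^2$ and $0<\theta\leq1$, set
\[
v(x)=Ae^{-\theta x}(x+b)^{-2}\,,\qquad u_h=\min\big(1/N,v(h)\big)\qquad(x,h>-b)\,.
\]
Then $u_h$ is nonincreasing and equals $1/N$ for $h\leq0$. By Taylor's formula and $\sum_i\xi_i=0$, there is a constant $C\geq1$, depending only on $D$, such that
\[
\frac1N\sum_iv(h-\xi_i)\leq v(h)\big(1+C\theta^2+C(h+b)^{-2}\big)\qquad(h\geq1)\,.
\]
We choose $\theta=\sqrt{\eta/(2C)}$ and $A=\max(b^2,2eNC)$, and we check that $u$ is a supersolution of~\eqref{eq:ph}. This is clear at any $h$ with $u_h=1/N$, so assume $u_h=v(h)$. At least two of the $\xi_i$ are nonnegative, and $u_{h-\xi_i}\geq u_h$ for them. Hence
\begin{align*}
\pi\Big(1-\prod_i(1-u_{h-\xi_i})\Big)&\leq\pi\Big(\sum_iu_{h-\xi_i}-u_h^2\Big)\\
&\leq v(h)\Big(1-\frac\eta2+\frac{C}{(h+b)^2}-\frac{v(h)}{2N}\Big)\,.
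\end{align*}
The term $C(h+b)^{-2}$ is at most $\eta/2$ when $\theta h\geq1$, and at most $v(h)/(2N)$ when $\theta h\leq1$. So the right-hand side is at most $u_h$. By induction on the depth at which $\mathbf T$ is truncated, we conclude that $p_h\leq u_h\leq Ah^{-2}e^{-\theta h}$ for $h\geq1$.

Now take $\eta=n^{-1/2}$. A given tree with $j$ nodes has probability $\pi^j(1-\pi)^{(N-1)j+1}$, which is at least $e^{-2j\eta^2}$ times its value at $\eta=0$. At $\eta=0$, the probability that $|\mathbf T|=j$ is of order $j^{-3/2}$. It follows that $\PP(n\leq|\mathbf T|\leq2n)\geq c''n^{-1/2}$ for a constant $c''>0$. Given its size, $\mathbf T$ is uniform, and $\PP_j(\max\ell\geq h)$ is nondecreasing in $j$ by the coupling of Luczak and Winkler. Therefore $p_h\geq c''n^{-1/2}\,\PP_n(\max\ell\geq h)$, which proves~\eqref{eq:tail}.
\end{proof}

\subsubsection{Transfer to nonnegative trees}\label{subsubsec4.4.2}

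\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take $r=1$, and draw a window as a plane tree in the following way. There is a black vertex for each node, a white vertex for each block, and one more white vertex for the window itself. A node is joined to its blocks and to the white vertex that contains its slot, and empty slots are dangling half-edges. Around a white vertex we place the slots in increasing order, followed by the edge to the parent if there is one. Around a black vertex we use the cyclic order (parent, $B_m,\dots,B_0$). All vertices have degree $m+2$. We mark the half-edge of the first slot of the window.

By its definition, $\Theta$ leaves this plane tree unchanged, and moves the mark to the next half-edge incident to a white vertex along the contour. During a full tour of the contour, each node is turned $m+2$ times. Over any period of time, the increases of the labels of two nodes thus differ by at most $m+2$. Hence
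\[
|Y(w)-Y(w')|\leq(m+2)n
\]
for any two windows $w,w'$ of the same cycle.

Proposition~\ref{prop:conj} now couples a uniform nonnegative tree $\tau_n$ with a uniform forest $f_n$ on $[0,m]$, both with $n$ nodes, so that $|Y(\tau_n)-Y(f_n)|\leq(m+2)n$. The minimal label of $\tau_n$ is $0$, so $Y(\tau_n)$ is distributed as $\dist(I_n)$ by Theorem~\ref{thm:bij}. Lemma~\ref{lem:snake} with $N=(m+1)^2$ and $\beta^2=m(m+2)/6$ gives the first limit. The second one is the case $m=1$, by Corollary~\ref{cor:eff}.

For left ternary trees we run the same argument, which in this case is a form of the classical rerooting of ternary trees. A window at position $p$ is now a pair $(f,f')$ of ternary trees on the slots $p$ and $p+2$, with $n\geq1$ nodes in total. If $f$ is empty, the window slides to $(f',\varnothing)$ at position $p+2$. If $f$ has root $v$ and subtrees $e_-,e_0,e_+$, it turns to $(e_-,\tau)$ at position $p-1$, where $\tau$ has root $v$, now labelled $p+1$, and subtrees $e_0,e_+,f'$. This map is a bijection. It follows the contour of the plane tree obtained by joining the roots of $f$ and $f'$, and a full tour turns each node $4$ times. So $Y$ varies by at most $4n$ along a trajectory.

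Consider a cycle modulo translation, along which the labels are shifted by $K\geq1$. It contains $Kn$ turns, hence $K(n+1)/2$ slides. Each slide ends at a window that is a single ternary tree, rooted at the current position $p$. As in Proposition~\ref{prop:conj}, this tree has all its labels at least $p$ if and only if all later positions are at least $p-1$. This means that the slide started from the last time at which the position is at most $p-2$. Conversely, for any integer $\lambda$, the move that leaves $(-\infty,\lambda]$ for the last time is a slide. It is followed by a turn, so it must end at $\lambda+2$. The cycle therefore contains exactly $K$ left ternary trees among its $K(n+1)/2$ ternary trees.

As this proportion is the same in all cycles, a uniform left ternary tree can be coupled with a uniform ternary tree of the same cycle. By Theorem~\ref{thm:fish}, $\area(F_n)$ is then distributed as $Y/2+O(n)$, where $Y$ is evaluated on the uniform ternary tree and the error bound is deterministic. Lemma~\ref{lem:snake} with $N=3$ and $\beta^2=2/3$ gives the constant $\frac12(8/3)^{1/4}=6^{-1/4}$.
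\end{proof}

It is shown in~\cite[Section 4.3]{DH} that $\EE\area(E_n)\sim\frac{2^{1/4}3^{3/4}\sqrt\pi}{2\Gamma(3/4)}\,n^{5/4}$. Comparing with Theorem~\ref{thm:limit}, we get $\EE\bD=3\cdot2^{1/4}\,\Gamma(5/4)/\sqrt\pi$, and the estimate extends to all $m$.

\begin{cor}
For fixed $m\geq1$, the average distance of an $m$-Tamari interval of size $n$ is asymptotic to
\[
\frac{\Gamma(5/4)}{\sqrt\pi}\,\big(18\,m(m+1)^2(m+2)\big)^{1/4}\,n^{5/4}\,,
\]
and its variance is asymptotic to a positive constant times $n^{5/2}$.
\end{cor}

\section{Final comments}\label{sec5}

The generating function of nonnegative trees by core size is a branched continued fraction in the sense of~\cite{PSZ}. Proposition~\ref{prop:lambda} is a bijective version of a Darboux transformation of this fraction, and the proof of Theorem~\ref{thm:fish} applies a transformation of the same kind to~\eqref{eq:cf}. The idea of relating a catalytic variable to the labels of embedded trees through a continued fraction comes from the work of Bouttier and Guitter on planar maps~\cite{BG}.

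The map $\Phi$ involves no signs or cancellations, but it is recursive, and a direct description would be welcome. We also lack a bijective proof of Theorem~\ref{thm:fish}, and we have proved the limit law only for unlabelled intervals, because for $r\geq2$ the map $\Theta$ is no longer the contour walk described in Subsection~\ref{subsec4.4}.

Finally, Theorem~\ref{thm:bij} expresses the Frobenius characteristic of labelled intervals, graded by the distance, as a sum over nonnegative forests. It does not address the conjectured identification of this series with trivariate diagonal harmonics~\cite{BPR}. That conjecture involves a second statistic, $\opname{dinv}$, and it would be useful to read it on the forests as well.

\end{document}
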